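\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{thm}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\THH}{\mathsf{THH}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Sym}{\mathrm{Sym}}
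\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ra}{\rightarrow}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Higher $\THH$ of finite rings is a complete invariant of pro-$p$ homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the orders of the finite groups $\pi_i(X\otimes HA)$, where $A$ runs through the finite commutative $\F_p$-algebras, are a complete set of invariants for the pro-$p$ homotopy type of a connected space $X$ of finite type. The same holds for higher Hochschild homology, and pointed monoid algebras suffice. In particular these numbers determine the $p$-completion of $X$, and they detect all elements in the homotopy groups of spheres. For finite complexes a single graded algebra is enough.
\end{abstract}
\maketitle

\section{Introduction}

A basic question about any homology theory is which spaces it can tell apart. For a commutative $S$-algebra $A$ the Loday construction $\cL_X(A)=X\otimes A$ is a multiplicative analogue of a homology theory in the space $X$. Its algebraic counterpart is Pirashvili's higher Hochschild homology $\HH_*^X(A)$ of a commutative algebra over a field \cite{P}. On the circle the Loday construction is topological Hochschild homology, on spheres it is higher order $\THH$, and on tori it is the target of the trace map from iterated algebraic K-theory.

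Halliwell, H\"oning, Lindenstrauss, Richter and Zakharevich \cite{HHLRZ} develop tools for the case of spheres, as a step towards understanding $\pi_*\cL_X(A)$ for general complexes. In many of the cases that have been understood, the answer depends on very little of $X$. The torus homology of $H\F_p$ is the tensor product of the answers for the cells; this is due to Veen \cite{V} in a range and to Zha \cite{Zha} for all tori at odd primes. For smooth algebras \cite{DT}, Hopf algebras \cite{BRY}, Thom spectra \cite{Sch} and periodic K-theory \cite{LR} the answer only depends on the suspension of $X$. This property is called stability; it is studied systematically in \cite{LR} and for $H\F_p$ in \cite{St}. Dundas and Tenti \cite{DT} showed that it can fail: the algebra $\Q[t]/t^2$ distinguishes $S^1\times S^1$ from $S^1\vee S^1\vee S^2$. Further examples on tori are given in \cite{HKLRZ}. These results leave open how much of a homotopy type the groups $\pi_*\cL_X(A)$ can see.

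We answer this question completely for finite rings. Let $X$ and $Y$ be connected spaces of finite type, with no condition on their fundamental groups. Our main result, Theorem \ref{thm:main}, says that
$$ |\pi_i\cL_X(HA)| = |\pi_i\cL_Y(HA)| \quad\text{for all $i$ and all finite commutative $\F_p$-algebras $A$} $$
\emph{if and only if $X$ and $Y$ have the same pro-$p$ homotopy type}. For nilpotent spaces this means that $X^\wedge_p\simeq Y^\wedge_p$. The same statement holds for $\HH_*^X(A)$, and it suffices to use pointed monoid algebras, the class of rings considered in \cite[Section 4.2]{HHLRZ}.

There are two close precedents. By Mandell's theorem \cite{Ma}, the \emph{functor} $X\otimes(-)$ on all $E_\infty$-algebras over $\bar\F_p$ remembers the $p$-completion of a nilpotent $X$, because its right adjoint sends $\bar\F_p$ to the cochains on $X$. Podkorytov \cite{Po} proved that a finite-dimensional commutative algebra over an algebraically closed field is determined by the associated representation of the category of finite sets and surjections. In both cases the input is an isomorphism of functors. Our input is a list of integers attached to ordinary finite rings. We are given no map between the spaces, no naturality in $A$, and no products or operations.

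In Section \ref{sec:prelim} we recall pro-$p$ homotopy types and show that the Loday constructions of finite $\F_p$-algebras see nothing more. Section \ref{sec:balanced} is the core of the paper. We show that the dimensions of the groups $\HH^X_i(A)$ determine the rank on $X$ of every natural transformation between functors on finite sets. The main tools are a tensor power argument that isolates multilinear parts, and a combination of the Frobenius map with a juggling formula from \cite{HHLRZ}. In Section \ref{sec:main} we use these ranks to count homotopy classes of maps out of $X$ and we prove the main theorem. Section \ref{sec:appl} contains applications to nilpotent spaces, to the homotopy groups of spheres and to stability, and the construction of one graded algebra that works for all finite complexes.

Throughout, $p$ is a prime and $k=\F_p$. Unadorned tensor products and (co)homology groups are over $k$. A \emph{space of finite type} is a simplicial set with finitely many simplices in each degree; finite complexes and classifying spaces of finite groups have such models. We use the commutative $S$-algebras of \cite{EKMM}, and all constructions with them are derived.

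\section{Loday constructions and pro-$p$ homotopy types}\label{sec:prelim}

Following \cite{P}, we view the Loday construction as the value on $X$ of a functor on the category $\Fin$ of finite sets.

\begin{notation}
Let $F$ be a functor from $\Fin$ to chain complexes of $k$-vector spaces and let $X$ be a space of finite type. We write $F(X)$ for the direct sum total complex of $q\mapsto F(X_q)$, and $\pi_*F(X)$ for its homology. The assignment $F\mapsto F(X)$ is exact and preserves quasi-isomorphisms and filtered colimits. By the Eilenberg--Zilber theorem $(F\otimes G)(X)\simeq F(X)\otimes G(X)$. For a complex $W$ whose homology is bounded below and of finite type we put
$$P(W)=\sum_i \dim \pi_iW\cdot z^i\in\Z((z)).$$

We write $kU$ for the vector space with basis a set $U$, and $\fa(U)$ for the kernel of the augmentation $kU\ra k$. For a pointed set $V$ we put $k[V]=kV/k\{*\}$. For a commutative $k$-algebra $A$, the functor $U\mapsto A^{\otimes U}$ is denoted by $\cL^k(A)$, its value on $X$ by $\cL^k_X(A)$, and $\HH_*^X(A)=\pi_*\cL^k_X(A)$.
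\end{notation}

\begin{defn}
A \emph{test algebra} is the algebra $k[\Pi]$ of a finite pointed commutative monoid $\Pi$, provided that it admits a non-negative grading for which the elements of $\Pi$ are homogeneous and the part of degree zero is $k$.
\end{defn}

Test algebras are finite local rings. They are closed under tensor products and under passage to pointed submonoids. As $Hk[\Pi]\simeq Hk\wedge\Sigma^\infty\Pi$ and $X\otimes(-)$ preserves smash products, there is a splitting
\begin{equation}\label{eq:split}
\cL_X(Hk[\Pi])\simeq \cL_X(Hk)\wedge_{Hk}H\cL^k_X(k[\Pi]);
\end{equation}
compare \cite[Theorem 7.1]{HM} and \cite[Section 4.2]{HHLRZ}. For a finite ring $A$ and a connected $X$ of finite type the groups $\pi_i\cL_X(HA)$ are finite, by the skeleton spectral sequence.

\begin{defn}
A Kan complex is \emph{$p$-finite} if it has finitely many components and each component has finitely many non-trivial homotopy groups, all of which are finite $p$-groups. A \emph{$p$-tower} for a connected space $X$ is a tower of fibrations $Z_0\leftarrow Z_1\leftarrow\cdots$ of connected $p$-finite spaces, with compatible maps $X\ra Z_s$, such that $\mathrm{colim}_s H^*(Z_s)\ra H^*(X)$ is an isomorphism. Two connected spaces have \emph{the same pro-$p$ homotopy type} if some tower is a $p$-tower for both of them.
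\end{defn}

Let $Z$ be a connected $p$-finite space and let $L\subset \tilde H^*(Z)$ be a finite-dimensional graded subspace. We write $Z_L\ra Z$ for the pullback of the path fibration along the tautological map $Z\ra\prod_jK(L_j^\vee,j)$. The space $Z_L$ is connected and $p$-finite, and a map $f\colon X\ra Z$ lifts to $Z_L$ if and only if $f^*L=0$.

\begin{lem}\label{lem:tower}
A connected space $X$ whose cohomology is finite-dimensional in each degree has a $p$-tower.
\end{lem}
\begin{proof}
Let $Z_0$ be a point. Given $X\ra Z_s$, let $L$ be the kernel of the induced map on cohomology in degrees at most $s$. Put $Z_{s+1}=(Z_s)_L\times K(H_{s+1}(X),s+1)$, and map $X$ to it by a lift and by the tautological class. Every class in $H^*(X)$ is hit at some stage, and every class in the kernel at some stage dies at a later one.
\end{proof}

\begin{rem}\label{rem:bk}
The limit of a $p$-tower for $X$ is the Bousfield--Kan completion $X^\wedge_p$ \cite[III.6.4]{BK}. Hence spaces of the same pro-$p$ homotopy type have equivalent $p$-completions. The converse holds for nilpotent spaces of finite type: for these $X\ra X^\wedge_p$ is a homology isomorphism \cite[Chapter VI]{BK}, so a $p$-tower for $X^\wedge_p$ is one for $X$.
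\end{rem}

\begin{prop}\label{prop:converse}
Let $X$ and $Y$ be connected spaces of finite type with the same pro-$p$ homotopy type. Let $R$ be $S$ or $Hk$, and let $A$ be a connective commutative $R$-algebra with $p^r=0$ in $\pi_0A$ for some $r$. Then the Loday constructions $\cL^R_X(A)$ and $\cL^R_Y(A)$ over $R$ are equivalent as commutative $R$-algebras.
\end{prop}
\begin{proof}
It suffices to show that $\cL_X^R(A)\simeq\mathrm{holim}_s\cL^R_{Z_s}(A)$ for every $p$-tower for $X$. Consider the class of spaces $W$ for which
$$\mathrm{hocolim}_s\Map(Z_s,W)\ra\Map(X,W)$$
is an equivalence. It is closed under finite homotopy limits and, by connectedness, under disjoint unions. It contains $K(G,j)$ for every $k$-vector space $G$, because $X$ and the $Z_s$ have homology of finite type. So it contains $K(G,j)$ for every abelian group with $p^rG=0$.

Let $C$ be a connective $n$-truncated commutative $R$-algebra. We claim that $\Map(A,C)$ lies in this class, and we may assume that $p^r=0$ in $\pi_0C$. The Postnikov tower of $C$ consists of square-zero extensions \cite[7.4.1.28]{HA}. Thus $\Map(A,C)$ is obtained by finitely many homotopy pullbacks from a discrete set and from disjoint unions of spaces of derivations into $\Sigma^{j+1}H\pi_jC$. These spaces of derivations are finite products of Eilenberg--Mac Lane spaces of $\pi_0C$-modules, so the claim follows.

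As $\Map(\cL_X^R(A),C)\simeq\Map(X,\Map(A,C))$, the Yoneda lemma shows that the map from $\tau_{\leq n}\cL^R_X(A)$ to the tower $\{\tau_{\leq n}\cL^R_{Z_s}(A)\}$ is an equivalence of pro-objects. Hence each tower $\{\pi_i\cL^R_{Z_s}(A)\}$ is pro-constant with value $\pi_i\cL^R_X(A)$.
\end{proof}

We will need a connectivity estimate for twisted tensor products.

\begin{defn}
Let $T\colon\Fin\ra\Fin$ be a functor. A \emph{$T$-module} is a functor $G$ from the category of pairs $(U,\tau)$, with $\tau\in T(U)$, to $k$-vector spaces. It gives rise to a functor on $\Fin$,
$$G^\oplus(U)=\bigoplus_{\tau\in T(U)}G(U,\tau).$$
We call $G$ \emph{thin} if it is a quotient of $G'\otimes\fa$ for some $T$-module $G'$.
\end{defn}

\begin{lem}\label{lem:thin}
Let $G=G_0\otimes G_1\otimes\dots\otimes G_j$ be a tensor product of $T$-modules in which $G_1,\dots,G_j$ are thin. If $X$ is connected, then $\pi_iG^\oplus(X)=0$ for $i<j$.
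\end{lem}
\begin{proof}
Resolve each thin factor by a two-term complex $G_a''\ra G_a'\otimes\fa$ and take the tensor product. This is a resolution of $G$ whose term in degree $b$ has the form $H_b\otimes\fa^{\otimes(j-b)}$ for a $T$-module $H_b$. We have
$$(H_b\otimes\fa^{\otimes(j-b)})^\oplus(X)\simeq H_b^\oplus(X)\otimes\fa(X)^{\otimes(j-b)}.$$
This has no homology below degree $j-b$, because $\pi_*\fa(X)=\tilde H_*(X)$.
\end{proof}

\section{From finite rings to functors on finite sets}\label{sec:balanced}

In this section we fix connected spaces $X$ and $Y$ of finite type such that $\tilde H_*(X)\neq0$ and
$$\dim\HH_i^X(A)=\dim\HH_i^Y(A)\quad\text{for all $i$ and all test algebras $A$.}$$

\begin{defn}
A functor $F$ from $\Fin$ to chain complexes is \emph{balanced} if $P(F(X))$ and $P(F(Y))$ are defined and equal.
\end{defn}

By assumption $\cL^k(A)$ is balanced for every test algebra $A$. We enlarge this supply step by step. If $F\ra G$ is a natural transformation with mapping cone $C$, and $\rho$ is the Poincar\'e series of the image of $\pi_*F(X)\ra\pi_*G(X)$, then
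\begin{equation}\label{eq:rank}
(1+z)\rho=P(G(X))+zP(F(X))-P(C(X)).
\end{equation}
So if $F$, $G$ and $C$ are balanced, then the transformation has the same ranks on $X$ and on $Y$.

\subsection{Multilinear parts}
Let $I$ be a finite set. We call an $\N^I$-graded commutative algebra $A$ \emph{multilinear} if $A_\beta=0$ unless $\beta\in\{0,1\}^I$. For a test algebra we also ask that the elements of the monoid be homogeneous. The functor $\cL^k(A)$ inherits the grading. We write $\one=(1,\dots,1)$.

Our assumption only concerns total dimensions. To separate the degree $\one$ from the others, we use a module that is larger than its first few tensor powers.

\begin{prop}\label{prop:multilinear}
For every multilinear test algebra $A$ the functor $\cL^k(A)_\one$ is balanced.
\end{prop}
\begin{proof}
Fix a homological degree $n$. Let $d=\max(|X_n|,|Y_n|)$ and choose an integer $\nu>2^d$. Let $Q$ be the algebra with basis $1$ and $q_{ac}$, for $a=1,2$ and $1\leq c\leq\nu-2$, in which all products of the $q_{ac}$ vanish. Let $N$ be the $Q$-module with basis $e_1,e_2,f_1,\dots,f_{\nu-2}$ and
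$$q_{ac}e_b=\delta_{ab}f_c,\qquad q_{ac}f_{c'}=0.$$
In $N\otimes_QN$ we have $f_c\otimes e_b=e_a\otimes q_{ac}e_b=0$, where $a\neq b$. Similarly $e_b\otimes f_c=0$ and $f_c\otimes f_{c'}=0$. Hence $g(j)=\dim N^{\otimes_Qj}$ satisfies
$$g(1)=\nu,\qquad g(j)=2^j<\nu\quad\text{for } 2\leq j\leq d.$$

Let $D=Q\oplus N$ be the trivial square-zero extension, graded by $D_0=Q$ and $D_1=N$. It is a test algebra, as one sees by giving $q_{ac}$ and $e_b$ degree one and $f_c$ degree two. For $m\geq0$ we define a multilinear test algebra $A(m)$ by
$$A(m)_\beta=A_\beta\otimes\bigotimes_{i\in I}D_{\beta_i}^{\otimes m}.$$
For $I'\subset I$, the sum of the $A(m)_\beta$ with $\beta$ supported in $I'$ is a test algebra. Its Loday functor is the sum of the $\cL^k(A(m))_\alpha$ with $\alpha$ supported in $I'$. By inclusion and exclusion,
\begin{equation}\label{eq:fullsupport}
\sum_{\alpha\geq\one}\dim\pi_n\cL^k_X(A(m))_\alpha=\sum_{\alpha\geq\one}\dim\pi_n\cL^k_Y(A(m))_\alpha.
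\end{equation}
Only those $\alpha$ with all $\alpha_i\leq d$ contribute, because the other summands have no non-zero $n$-simplices.

Fix such an $\alpha$. Let $T(U)$ be the set of functions $\tau\colon U\ra\N^I$ with sum $\alpha$; this is a functor by summation over fibers. Consider the $T$-modules
$$\cA(U,\tau)=\bigotimes_{u\in U}A_{\tau(u)},\qquad \cD_i(U,\tau)=\bigotimes_{u\in U}D_{\tau(u)_i}.$$
Then $\cL^k(A(m))_\alpha=(\cA\otimes\bigotimes_i\cD_i^{\otimes m})^\oplus$. Let $\cE_i$ be the image of
$$\cD_i\otimes Q\otimes\fa\ra\cD_i,\qquad w\otimes q\otimes(u-u')\mapsto(q_u-q_{u'})w,$$
where $q_u$ is the action of $q$ on the factor indexed by $u$. The module $\cE_i$ is thin, and each value of $\cD_i/\cE_i$ is zero or isomorphic to $N^{\otimes_Q\alpha_i}$.

Thus $\cL^k(A(m))_\alpha$ has a finite filtration whose quotients $W_J$ are indexed by the subsets $J\subset I\times\{1,\dots,m\}$. In $W_J$ the factors $\cD_i$ at the places in $J$ are replaced by $\cE_i$, and the remaining ones by $\cD_i/\cE_i$. By Lemma \ref{lem:thin}, $\pi_nW_J(X)=0$ if $|J|>n$. There are $O(m^n)$ subsets with $|J|\leq n$, and for each of them $\dim W_J(X_n)$ is bounded by a constant, independent of $m$, times $\prod_ig(\alpha_i)^m$. It follows that
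$$\dim\pi_n\cL^k_X(A(m))_\alpha=o(\nu^{m|I|})\quad\text{as } m\ra\infty,\quad\text{if }\alpha\neq\one.$$

If $\alpha=\one$, then $\cD_i/\cE_i$ is the constant functor $N$. Inserting $1\in Q$ in all other factors gives a natural splitting $\cD_i\cong N\oplus\cE_i$. Therefore $\dim\pi_n\cL^k_X(A(m))_\one=\nu^{m|I|}h_X(m)$ with
$$h_X(m)=\sum_{j\in\N^I,\ \sum j_i\leq n}\ \prod_i\binom{m}{j_i}\nu^{-j_i}\cdot\dim\pi_n\Bigl(\cA\otimes\bigotimes_i\cE_i^{\otimes j_i}\Bigr)^\oplus(X).$$
This is a polynomial in $m$, and $h_X(0)=\dim\pi_n\cL^k_X(A)_\one$. The same holds for $Y$. By \eqref{eq:fullsupport} the polynomial $h_X-h_Y$ tends to zero as $m\ra\infty$. So it vanishes, and $h_X(0)=h_Y(0)$.
\end{proof}

\subsection{Changing the ground ring}
Let $E$ be a finite set and let $B=k[t_\eps:\eps\in E]$. We embed $B$ into $B'=k[s_\eps:\eps\in E]$ by $t_\eps=s_\eps^p$. For a commutative $B$-algebra $C$ let $\cL^B_X(C)$ be the derived Loday construction over $B$. By the juggling formula \cite[Remark 3.3]{HHLRZ},
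$$\cL^B_X(C)\simeq B\otimes^L_{\cL^k_X(B)}\cL^k_X(C).$$
Adjoining $p$th roots turns this into a factor of a Loday construction over $k$.

\begin{lem}\label{lem:frob}
Let $\cJ'(U)=k^{p^{|E|}}\otimes\Sym(\fa(U)^E)$. For every connected $X$ of finite type,
$$\cL_X^k(C\otimes_BB')\simeq\cL^B_X(C)\otimes\cJ'(X).$$
The equivalence respects any grading of $C$ for which $B$ has degree zero.
\end{lem}
\begin{proof}
Let $\varphi\colon\cL^k_X(B)\ra\cL^k_X(B')$ be the induced map. Choose a vertex of $X$, and let $\psi$ be the composite $\cL_X^k(B)\ra B\ra B'\ra\cL^k_X(B')$. We show that $\varphi$ and $\psi$ are homotopic as maps of simplicial commutative algebras. The source is the free commutative algebra on the simplicial vector space $(kX)^E$, so it suffices to compare the two maps on $H_*(X)^E$.

They agree in degree zero as $X$ is connected, and $\psi$ vanishes in positive degrees. The restriction of $\varphi$ to $(kX)^E$ is the inclusion of the generators of $\cL^k_X(B')$ followed by the Frobenius map. The Frobenius map of a simplicial commutative $\F_p$-algebra is zero on $\pi_i$ for $i>0$ \cite[Proposition 11.6]{BS}: the $p$th power of a pointed map out of $S^i$ factors through the diagonal $S^i\ra(S^i)^{\wedge p}$, which is null. Hence $\varphi\simeq\psi$.

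As $B'$ is free over $B$, the algebra $\cL^k_X(C\otimes_BB')$ is the derived base change of $\cL^k_X(C)$ along $\varphi$. Replacing $\varphi$ by $\psi$ gives $\cL^B_X(C)\otimes^L_B\cL^k_X(B')$. Finally $\cL^k_X(B')=B'\otimes\Sym(\fa(X)^E)$ is isomorphic to $B\otimes\cJ'(X)$ as a $B$-module.
\end{proof}

\subsection{Coefficient systems on the powers of a space}

\begin{defn}
Let $I$ be a finite set and let $E$ be the set of its two-element subsets, which we call edges. A \emph{system} on $I$ is a functor $V$ on the poset of subsets of $E$. For $x\in U^I$ let $e(x)$ be the set of edges $\{i,j\}$ with $x_i=x_j$. For a system of vector spaces or chain complexes we define a functor on $\Fin$ by
$$\br{V}(U)=\bigoplus_{x\in U^I}V(e(x)).$$
A map $f\colon U\ra U'$ acts by means of the inclusions $e(x)\subset e(fx)$.
\end{defn}

\begin{ex}
For the constant system $k$ we get $\pi_*\br{k}(X)=H_*(X^I)$. If $V(\varnothing)=k$ and all other values are zero, we get the homology of $X^I$ relative to the fat diagonal.
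\end{ex}

Multilinear algebras with $A_0=k$ only produce systems whose values are tensor products over the clusters of coinciding points. A larger ground ring removes this restriction.

\begin{prop}\label{prop:sets}
For every system $V$ of finite pointed sets the functor $\br{k[V]}$ is balanced. In particular $X$ and $Y$ have the same Betti numbers.
\end{prop}
\begin{proof}
We use the rings $B\subset B'$ for the set $E$ of edges. Fix a subset $E_0\subset E$. Let $A$ be the free $B$-module on symbols $a_J$, one for every subset $J\subset I$ that contains no edge of $E_0$. We set
$$a_Ja_{J'}=\Bigl(\prod_{i\in J,\ j\in J'}t_{\{i,j\}}\Bigr)a_{J\cup J'}$$
if $J\cap J'=\varnothing$ and $J\cup J'$ contains no edge of $E_0$, and $a_Ja_{J'}=0$ otherwise. This is a multilinear commutative $B$-algebra with unit $a_\varnothing$.

Let $M=\bigoplus_{e\subset E}k[V(e)]$. We let $t_\eps$ act on $k[V(e)]$ by the structure map to $k[V(e\cup\{\eps\})]$ if $\eps\notin e$, and by zero otherwise. Then $M$ is a module over $\bar B=B/(t_\eps^2:\eps\in E)$. Let $C=\bar B\oplus M$ be the trivial square-zero extension, graded by $C_0=\bar B$ and $C_1=M$, and put
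$$R=A\otimes_BC\otimes_BB'.$$
This algebra is multilinear for the index set $I\sqcup\{0\}$. It has a finite basis consisting of the elements $a_J\,c\,s^\gamma$, where $c$ runs through the evident basis of $C$ and $0\leq\gamma_\eps<p$. A product of basis elements is a basis element or zero. We obtain a positive grading by giving $s_\eps$ degree one, $V(e)$ degree $1+p|e|$, and $a_J$ degree $p|I||J|-p\binom{|J|}{2}$. So $R$ is a test algebra. By Lemma \ref{lem:frob}, and because $A$ is free over $B$,
\begin{equation}\label{eq:R}
\cL^k_X(R)_\one\simeq\bigl(\cL^B_X(A)_\one\otimes^L_B\cL^B_X(C)_1\bigr)\otimes\cJ'(X).
\end{equation}

We identify $\cL^B_X(C)_1$. The value of $\cL^k(C)_1$ on $U$ is $\bigoplus_{y\in U}M\otimes\bar B^{\otimes U\setminus y}$. As a $B^{\otimes U}$-module it has the Koszul resolution
$$\bigoplus_{y\in U}M\otimes B^{\otimes U\setminus y}\otimes\Lambda^*\bigl((kU/ky)^E\bigr),$$
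in which the generator indexed by $(u,\eps)$ is sent to $t_\eps^2$ in the factor $u$. This is natural in $U$ because $t_\eps^2M=0$. Its terms are Tor-independent from $B$ over $B^{\otimes U}$. After applying $B\otimes_{B^{\otimes U}}(-)$ the differential is zero, again because $t_\eps^2M=0$. Hence there is an equivalence of complexes of $B$-modules
$$\cL^B_X(C)_1\simeq M\otimes\cJ(X),\qquad \cJ(U)=\bigoplus_{y\in U}\Lambda^*\bigl((kU/ky)^E\bigr),$$
where $\Lambda^j$ sits in degree $j$.

Next, the part of degree $\one$ of $A^{\otimes_BU}$ is $B$-free on the elements $\bigotimes_ua_{x^{-1}(u)}$, for those $x\in U^I$ with $e(x)\cap E_0=\varnothing$. A map $f$ sends the generator for $x$ to zero if $e(fx)$ meets $E_0$. Otherwise it sends it to the generator for $fx$ multiplied by $\prod_{\eps\in e(fx)\setminus e(x)}t_\eps$. So $\cL^B_X(A)_\one\otimes_B^LM\simeq\br{k[V_{E_0}]}(X)$, where
$$V_{E_0}(e)=\begin{cases}\bigvee_{e'\subset E}V(e'),& e\cap E_0=\varnothing,\\ *,&\text{otherwise,}\end{cases}$$
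and where adding an edge $\eps\notin E_0$ acts by $t_\eps$. Now \eqref{eq:R} gives
$$P(\cL^k_X(R)_\one)=P(\br{k[V_{E_0}]}(X))\cdot P((\cJ\otimes\cJ')(X)),$$
and likewise for $Y$. The same calculation with $B$ in place of $A$ and $k$ in place of $M$ identifies $(\cJ\otimes\cJ')(X)$ with $\cL^k_X((\bar B\oplus k)\otimes_BB')_1$. By Proposition \ref{prop:multilinear} both $\cL^k(R)_\one$ and $\cJ\otimes\cJ'$ are balanced. The series of the latter is non-zero, so we can divide by it. Therefore $\br{k[V_{E_0}]}$ is balanced for all $V$ and all $E_0$.

It remains to express $V$ in terms of systems of this kind. We work in the Grothendieck group of systems of finite pointed sets under the wedge sum, on which $P(\br{k[-]}(X))$ is additive. For an edge $\eps$ we view $V$ as an arrow $V^0\ra V^1$ of functors on the subsets of $E\setminus\{\eps\}$. We define additive operators by
$$\Phi_\eps V=(V^0\vee V^1\xrightarrow{t_\eps}V^0\vee V^1),\qquad \Psi_\eps V=(V^0\vee V^1\ra*),\qquad \lambda^j_\eps V=(V^j\ra*).$$
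Operators that belong to different edges commute, and $V_{E_0}=\prod_{\eps\notin E_0}\Phi_\eps\prod_{\eps\in E_0}\Psi_\eps\, V$. We have
$$\Phi_\eps V=V+\lambda^1_\eps V+(*\ra V^0),\qquad \Phi_\eps\lambda_\eps^0V=\lambda^0_\eps V+(*\ra V^0),\qquad\Psi_\eps\lambda^j_\eps=\lambda^j_\eps,$$
and thus
$$\mathrm{id}=\Phi_\eps(\mathrm{id}-\lambda^0_\eps)+\Psi_\eps(\lambda^0_\eps-\lambda^1_\eps).$$
Multiplying these identities over all $\eps\in E$ writes $V$ as an integral linear combination of systems of the form $V'_{E_0}$. Hence $\br{k[V]}$ is balanced. For the Betti numbers, take $|I|=1$ and $V=S^0$.
\end{proof}

\begin{prop}\label{prop:complexes}
For every system $V$ of bounded complexes of finite-dimensional vector spaces the functor $\br{V}$ is balanced.
\end{prop}
\begin{proof}
\emph{Step 1.} For an $r$-dimensional cube $V$ of systems of finite pointed sets, let $\Tot V$ be the iterated mapping cone of $k[V]$. We show by induction on $r$, for all $I$ at once, that $\br{\Tot V}$ is balanced. The case $r=0$ is Proposition \ref{prop:sets}.

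Let $G_0(U)$ be the quotient of $k(U^{\{a,b,c\}})$ by the triples with $x_a=x_c$ or $x_b=x_c$. Let $G_1\subset G_0$ be spanned by the triples with $x_a=x_b$. The functors $G_0$, $G_1$ and $G_0/G_1$ are balanced by Proposition \ref{prop:sets}. Let $\kappa$, $\rho$ and $\gamma$ be the Poincar\'e series of the kernel, image and cokernel of $\pi_*G_1(X)\ra\pi_*G_0(X)$. By \eqref{eq:rank} they agree with those for $Y$. The isomorphisms $\fa(U)\cong kU/kx_c$ give
$$G_1(U)\cong kU\otimes\fa(U),\qquad G_0(U)\cong kU\otimes\fa(U)^{\otimes2}.$$
If $n\geq1$ is minimal with $H_n(X)\neq0$, then $\pi_nG_1(X)\neq0$ and $\pi_nG_0(X)=0$. Thus $\kappa\neq0$.

Now write an $(r+1)$-cube $V$ as a map $V^0\ra V^1$ of $r$-cubes. We define an $r$-cube $\tilde V$ of systems on $I\sqcup\{a,b,c\}$ by
$$\tilde V(e)=\begin{cases}*,&\text{if $e$ contains $\{a,c\}$ or $\{b,c\}$},\\ V^1(e\cap E),&\text{if $e$ contains neither of these and contains $\{a,b\}$},\\ V^0(e\cap E),&\text{otherwise.}\end{cases}$$
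With $F^j=\br{\Tot V^j}$ there is an exact sequence
$$0\ra F^0\otimes G_1\ra(F^0\otimes G_0)\oplus(F^1\otimes G_1)\ra\br{\Tot\tilde V}\ra0.$$
As $k$ is a field, the map $G_1(X)\ra G_0(X)$ is quasi-isomorphic to a sum of shifts of the maps $k=k$, $0\ra k$ and $k\ra0$. Therefore
$$P(\br{\Tot\tilde V}(X))=\rho\,P(F^1(X))+\gamma\,P(F^0(X))+\kappa\,P(\br{\Tot V}(X)),$$
and likewise for $Y$. The functors $\br{\Tot\tilde V}$, $F^0$ and $F^1$ are balanced by induction. Since $\kappa\neq0$, so is $\br{\Tot V}$.

\emph{Step 2.} Let $K$ be a system of pointed simplicial sets of finite type. We show that $\br{k[K]}$ is balanced. Consider the cube that sends a non-empty subset of $\{0,\dots,r\}$ to the value of $K$ on this ordered set, and the empty set to $*$. By the cofinality statement \cite[1.2.4.17]{HA}, its iterated mapping cone is the suspension of the homotopy colimit of $k[K]$ over $\Delta_{\leq r}^{op}$. This homotopy colimit is the part of the normalized complex of $k[K]$ in degrees at most $r$. So Step 1 shows that $\pi_i\br{k[K]}(X)$ and $\pi_i\br{k[K]}(Y)$ have the same dimension for $i<r$, and $r$ is arbitrary.

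\emph{Step 3.} Let $V$ be as in the statement. After a shift it is concentrated in non-negative degrees. Let $K$ be the system of simplicial vector spaces that corresponds to the $m$-fold suspension of $V$ under the Dold--Kan correspondence. As $k$ is finite, Step 2 applies to the underlying pointed simplicial sets. The complex $\br{k[K]}(X)$ computes the reduced homology of the realization of the source of the map of simplicial spaces
$$\bigvee_{x\in X_q^I}K(e(x))\ra\bigoplus_{x\in X_q^I}K(e(x)).$$
The spaces $K(e)$ are $(m-1)$-connected, so this map is $(2m-1)$-connected for each $q$, and hence after realization. The target realizes to a product of Eilenberg--Mac Lane spaces with homotopy groups $\pi_{*-m}\br{V}(X)$. If $\sigma(z)$ is the Poincar\'e series of the Steenrod algebra, we get
$$P(\br{k[K]}(X))\equiv z^m\sigma(z)P(\br{V}(X))\pmod{z^{2m-1}},$$
and likewise for $Y$. Thus $P(\br{V}(X))\equiv P(\br{V}(Y))$ modulo $z^{m-1}$ for all $m$.
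\end{proof}

\subsection{Arbitrary functors}
A \emph{finite functor} is a bounded complex of functors on $\Fin$ whose terms are finite sums of representable functors $U\mapsto k(U^r)$, $r\geq0$. The differentials of such a complex can involve projections and permutations, whereas systems only involve the inclusions of diagonals. Nevertheless systems on large sets approximate all finite functors.

\begin{prop}\label{prop:finite}
Every finite functor $F$ is balanced.
\end{prop}
\begin{proof}
Let $I$ have $n$ elements. For $e\subset E$ let $I/e$ be the set of components of the graph with vertices $I$ and edges $e$. Put $V(e)=F(I/e)$. As $I/e(x)$ is the image $x(I)\subset U$, we get a natural map
\begin{equation}\label{eq:approx}
\br{V}(U)=\bigoplus_{x\in U^I}F(x(I))\ra k(U^I)\otimes F(U).
\end{equation}
We claim that on a connected space its cone has no homology below degree $n-c$, where $c$ only depends on $F$.

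It suffices to treat $F(U)=k(U^r)$. Then \eqref{eq:approx} is the inclusion of the span of those pairs $(x,y)\in U^I\times U^r$ for which all $y_j$ lie in $x(I)$. For $J\subset\{1,\dots,r\}$ let
$$G_J(U)=\bigoplus_{y\in U^r}\bigl(kU/k\{y_j:j\in J\}\bigr)^{\otimes I}.$$
This is a quotient of $G_\varnothing(U)=k(U^I\times U^r)$. A pair $(x,y)$ survives in $G_J$ if and only if $J$ is contained in $\{j:y_j\notin x(I)\}$. Considering one pair at a time, we see that the alternating sums of the projections form an exact sequence
$$0\ra\br{V}\ra G_\varnothing\ra\bigoplus_{|J|=1}G_J\ra\dots\ra G_{\{1,\dots,r\}}\ra0.$$
For $J\neq\varnothing$ the space $kU/k\{y_j:j\in J\}$ is a quotient of $\fa(U)$. So Lemma \ref{lem:thin}, with $T(U)=U^r$, shows that $\pi_iG_J(X)=0$ for $i<n$. This proves the claim.

By Proposition \ref{prop:complexes} the functor $\br{V}$ is balanced. Hence
$$P(kX)^nP(F(X))\equiv P(kY)^nP(F(Y))\pmod{z^{n-c-1}}.$$
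The series $P(kX)=P(kY)$ is a unit in $\Z[[z]]$, and $n$ is arbitrary.
\end{proof}

\begin{thm}\label{thm:ranks}
Let $F\ra G$ be any natural transformation of functors from $\Fin$ to unbounded chain complexes of $k$-vector spaces. For every $i$ the maps
$$\pi_iF(X)\ra\pi_iG(X)\qquad\text{and}\qquad\pi_iF(Y)\ra\pi_iG(Y)$$
have the same rank in $\N\cup\{\infty\}$.
\end{thm}
\begin{proof}
If $F$ and $G$ are finite, then so is the mapping cone, and we apply Proposition \ref{prop:finite} and \eqref{eq:rank}. In general we replace $F\ra G$ by a quasi-isomorphic map of cell complexes, whose cells are the shifts of the representable functors. Then $F$ and $G$ are the directed unions of their finite cell subcomplexes $F_a$ and $G_b$. As $\pi_iF_a(X)$ is finite-dimensional, the rank on $X$ is
$$\sup_a\ \min_b\ \mathrm{rank}\bigl(\pi_iF_a(X)\ra\pi_iG_b(X)\bigr),$$
where $G_b$ runs through the finite subcomplexes that contain the image of $F_a$. The same formula holds for $Y$.
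\end{proof}

\section{Recovering the pro-$p$ homotopy type}\label{sec:main}

For a $p$-finite space $Z$ let $F_Z(U)=C^*(Z^U)$ be the cochain complex, placed in non-positive homological degrees. It is covariant in $U$ and contravariant in $Z$. The next lemma is a well-known form of the Eilenberg--Moore theorem; compare \cite{Bo}.

\begin{lem}\label{lem:em}
For $X$ of finite type there is an equivalence $F_Z(X)\simeq C^*(\Map(X,Z))$ that is natural in $Z$. In particular $\pi_0F_Z(X)$ is the space of $k$-valued functions on the finite set $[X,Z]$.
\end{lem}
\begin{proof}
By the K\"unneth theorem $F_Z(U)$ is the $U$-fold coproduct of the $E_\infty$-$k$-algebra $C^*(Z)$. So $F_Z(X)$ is the tensor $X\otimes C^*(Z)$ in $E_\infty$-$k$-algebras, and there is an assembly map to $C^*(\Map(X,Z))$. It is an equivalence if $X$ is empty or contractible.

Homotopy pullbacks of $p$-finite spaces are $p$-finite. The functor $C^*$ takes them to homotopy pushouts: the Eilenberg--Moore spectral sequence converges when the fundamental groups of the base act nilpotently on the homology of the fibers \cite{Dw}, and this is automatic for finite $p$-groups. Induction over the cells proves the lemma for finite $X$. In general we pass to the colimit over the skeleta, using that $\Map(X,Z)\simeq\Map(\mathrm{sk}_nX,Z)$ for large $n$.
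\end{proof}

The last step of the following proof is a counting argument in the spirit of Lov\'asz's theorem that a finite structure is determined by numbers of homomorphisms \cite{Lo}.

\begin{thm}\label{thm:main}
For connected spaces $X$ and $Y$ of finite type the following are equivalent.
\begin{enumerate}
\item $X$ and $Y$ have the same pro-$p$ homotopy type.
\item $\cL_X(A)\simeq\cL_Y(A)$ as commutative $S$-algebras, for every connective commutative $S$-algebra $A$ such that $p$ is nilpotent in $\pi_0A$.
\item $|\pi_i\cL_X(HA)|=|\pi_i\cL_Y(HA)|$ for all $i$ and all finite commutative $\F_p$-algebras $A$.
\item $\dim\HH^X_i(A)=\dim\HH^Y_i(A)$ for all $i$ and all finite commutative $\F_p$-algebras $A$.
\end{enumerate}
In \emph{(c)} and \emph{(d)} it suffices to consider test algebras.
\end{thm}
\begin{proof}
By Proposition \ref{prop:converse}, (a) implies (b) and (d), and (b) clearly implies (c). Suppose that (c) holds for test algebras. For these \eqref{eq:split} gives
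$$P(\cL_X(HA))=P(\cL_X(Hk))\cdot P(\cL^k_X(A)).$$
As $k$ is a test algebra, the first factor is the same for $X$ and $Y$. So (d) holds for test algebras. It remains to deduce (a) from this.

If both spaces have trivial reduced homology, then the constant tower on a point is a $p$-tower for both. Otherwise we can assume that $\tilde H_*(X)\neq0$, and Section \ref{sec:balanced} applies.

Let $Z$ be a connected $p$-finite space, let $s\geq0$, and let $L$ be a graded subspace of the finite vector space $\tilde H^{\leq s}(Z)$. By Lemma \ref{lem:em} the rank of $\pi_0F_Z(X)\ra\pi_0F_{Z_L}(X)$ is the cardinality of the image of $[X,Z_L]\ra[X,Z]$. Hence Theorem \ref{thm:ranks} gives
$$\#\{f\in[X,Z]:f^*L=0\}=\#\{g\in[Y,Z]:g^*L=0\}.$$
Write $\ker_sf$ for the kernel of $f^*$ on $\tilde H^{\leq s}(Z)$. By downward induction on $L$ we obtain
\begin{equation}\label{eq:count}
\#\{f\in[X,Z]:\ker_sf=L\}=\#\{g\in[Y,Z]:\ker_sg=L\}.
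\end{equation}

By Lemma \ref{lem:tower} we can choose a $p$-tower $g_s\colon Y\ra Z_s$. Let
$$\Omega_s=\{f\in[X,Z_s]:\ker_sf=\ker_sg_s\}.$$
These sets are finite, and they are non-empty by \eqref{eq:count}. Composition with $Z_{s+1}\ra Z_s$ maps $\Omega_{s+1}$ to $\Omega_s$, so their inverse limit is non-empty. As the tower consists of fibrations, an element of the limit is represented by compatible maps $f_s\colon X\ra Z_s$.

Consider the induced map $\mathrm{colim}_sH^*(Z_s)\ra H^*(X)$. An element of its kernel is represented by a class in $\ker_sf_s=\ker_sg_s$ for some large $s$, so it is zero in $\mathrm{colim}_sH^*(Z_s)\cong H^*(Y)$. Thus the map is injective. It is bijective, because $X$ and $Y$ have the same finite Betti numbers by Proposition \ref{prop:sets}. So $\{Z_s\}$ is also a $p$-tower for $X$.
\end{proof}

\begin{rem}
The proof uses unreduced coefficients and positive characteristic. We do not know whether the groups $\pi_*\cL_X(HA;H\F_p)$ with reduced coefficients suffice, and we make no claim about $\Q$-algebras. The test algebras that we construct are very large.
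\end{rem}

\section{Applications}\label{sec:appl}

\subsection{Nilpotent spaces and finite $p$-groups}
Letting $p$ vary, we obtain the exact amount of information that finite local rings carry about a nilpotent space.

\begin{prop}\label{prop:genus}
Let $X$ and $Y$ be connected nilpotent spaces of finite type. Then $\pi_*\cL_X(HA)\cong\pi_*\cL_Y(HA)$ for all finite commutative local rings $A$ if and only if $X^\wedge_p\simeq Y^\wedge_p$ for all primes $p$.
\end{prop}
\begin{proof}
Test algebras are local, and in a finite local ring some prime is nilpotent. Apply Theorem \ref{thm:main} and Remark \ref{rem:bk}.
\end{proof}

By a theorem of Wilkerson \cite{W}, only finitely many homotopy types of simply connected finite complexes share all their $p$-completions. So for such complexes the orders of these groups determine the integral homotopy type up to finite ambiguity.

\begin{ex}
The classifying space of a finite $p$-group is $p$-complete. Hence two finite $p$-groups $G$ and $G'$ are isomorphic if and only if $\HH^{BG}_i(A)$ and $\HH^{BG'}_i(A)$ have the same dimension for all $i$ and all test algebras $A$.
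\end{ex}

\subsection{Homotopy groups of spheres and stability}
The answers for spheres determine the answer for a wedge of spheres, via a relative smash product. The next result shows that in a two-cell complex every essential attaching map changes this answer for some finite ring.

\begin{prop}
Let $m>n\geq2$ and $\alpha\in\pi_m(S^n)$. Then $\alpha$ is non-zero in $\pi_m(S^n)\otimes_\Z\Z_p$ if and only if there are a test algebra $A$ and an $i$ with
$$|\pi_i\cL_{S^n\cup_\alpha e^{m+1}}(HA)|\neq|\pi_i\cL_{S^n\vee S^{m+1}}(HA)|.$$
\end{prop}
\begin{proof}
If $\alpha$ vanishes after $p$-completion, then the two spaces have equivalent $p$-completions. Conversely, such an equivalence gives a map $S^n\cup_\alpha e^{m+1}\ra(S^n)^\wedge_p$ whose degree on the bottom cell is a $p$-adic unit. So the composite of $\alpha$ with a self-equivalence of $(S^n)^\wedge_p$ is null, and $\alpha$ vanishes after $p$-completion. Now apply Theorem \ref{thm:main} and Remark \ref{rem:bk}.
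\end{proof}

\begin{rem}
This includes elements that no primary cohomology operation detects, and elements whose suspension is zero. More generally, whenever $\Sigma X\simeq\Sigma Y$ but $X$ and $Y$ have different pro-$p$ homotopy types, some finite $\F_p$-algebra violates stability on this very pair. So the phenomenon that Dundas and Tenti found for the torus occurs in characteristic $p$ for every pair of spaces for which Proposition \ref{prop:converse} does not exclude it.
\end{rem}

\subsection{One algebra for all finite complexes}
For a commutative algebra $A$ that is graded in even degrees, we grade $\HH^X_*(A)$ by the total degree, which is the sum of the homological and the internal degree.

\begin{thm}
There is a commutative $\F_p$-algebra $A$, graded in even non-negative degrees and finite-dimensional in each of them, with the following property. Two finite connected complexes $X$ and $Y$ have the same pro-$p$ homotopy type if and only if $\HH^X_*(A)$ and $\HH^Y_*(A)$ have the same dimension in every total degree.
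\end{thm}
\begin{proof}
Enumerate the pairs $(X_j,Y_j)$, $j\geq1$, of finite connected simplicial sets with different pro-$p$ homotopy types. We construct finite evenly graded algebras $k=A^0\subset A^1\subset\cdots$ and integers $0=n_0<n_1<\cdots$ such that $A^j$ distinguishes $X_j$ from $Y_j$ in a total degree at most $n_j$, and $A^{j+1}$ agrees with $A^j$ in degrees at most $n_j$.

If $A^j$ distinguishes $X_{j+1}$ from $Y_{j+1}$, put $A^{j+1}=A^j$. Otherwise Theorem \ref{thm:main} provides a test algebra $A'$ that does. Choose a grading of $A'$ as in the definition of a test algebra. Let $w$ be the least internal degree in which the dimensions for the two spaces differ, and let $i$ be the least homological degree in which they differ for this $w$. Multiply the grading of $A'$ by an even number $d>\max(i,n_j)$. Then $A'$ distinguishes the two spaces in total degree $i+dw$. Poincar\'e series are multiplicative, so $A^{j+1}=A^j\otimes A'$ distinguishes them as well. In both cases we choose $n_{j+1}$ large enough.

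Let $A$ be the union of the $A^j$. In total degrees at most $n$, higher Hochschild homology only depends on the part of the algebra in degrees at most $n$. So $A$ distinguishes all the pairs $(X_j,Y_j)$.

Conversely, regard $A$ as a commutative differential graded algebra with zero differential. It defines a connective commutative $Hk$-algebra whose Loday construction over $Hk$ has homotopy groups $\HH_*^X(A)$. By Proposition \ref{prop:converse} these only depend on the pro-$p$ homotopy type of $X$.
\end{proof}

\end{document}
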